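\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\bF{\mathbb F}\def\bN{\mathbb N}\def\bQ{\mathbb Q}
\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\bu{\mathbf u}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\udens}{\overline{dens}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ip}[1]{\lfloor #1\rfloor_{G}}
\newcommand{\fp}[1]{\{#1\}_{G}}

\title{On the probability that generalised polynomials are coprime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s\ge2$ and let $f_1,\dots,f_s$ be real polynomials such that every nontrivial integer combination of them has an irrational nonconstant coefficient. We prove that $\floor{f_1(n)},\dots,\floor{f_s(n)}$ are coprime for a set of $n$ of natural density $1/\zeta(s)$. This answers a question of Holdridge, who treated the case in which one of the entries is $n$.

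We also determine the density for arbitrary real polynomials. More generally, we show that for arbitrary integer-valued generalised polynomials, in any number of variables, the density exists and is the limit of the local densities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $s\ge2$, the proportion of $s$-tuples from $\{1,\dots,N\}$ with greatest common divisor $1$ tends to $1/\zeta(s)$. The integer parts of real polynomials should behave in the same way, unless the polynomials are arithmetically related. That is, for suitable $f_1,\dots,f_s$ one expects
\begin{equation}\label{main_eq}
\dens\{n\in\bN:\gcd(\floor{f_1(n)},\dots,\floor{f_s(n)})=1\}=\frac1{\zeta(s)},
\end{equation}
where $\dens$ denotes natural density.

Watson \cite{W} proved this for the pair $(n,\alpha n)$ with $\alpha$ irrational. Bergelson and Richter \cite{BR} treated $n$ together with certain non-polynomial functions from a Hardy field, and asked about $(n,\alpha_1n,\dots,\alpha_kn^k)$. Banks and Shparlinski \cite{BS} answered their question under a Diophantine condition, and Champagne \cite{Cp} removed the condition. Chatterjee \cite{Ct} settled the pair $(n,\alpha n^2)$ for every irrational $\alpha$.

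To describe the most general earlier result we need some terminology. Call real polynomials \emph{independent} if every nontrivial integer combination of them has an irrational coefficient in positive degree. Following \cite{Cp}, a map $\mathbf f:\bN\to\bR^\ell$ is \emph{totally-homogeneously equidistributed} if $\mathbf f(Dn+a)/D$ is equidistributed modulo $1$ for all $D,a\in\bN$. By Weyl's theorem, for polynomials this is the same as independence. Say that $\bu:\bN\to\bZ^s$ is \emph{equidistributed in residue classes} if, for every $D$, it visits each class of $(\bZ/D\bZ)^s$ with density $D^{-s}$. If $\mathbf f$ is totally-homogeneously equidistributed, then $(n,\floor{\mathbf f(n)})$ is equidistributed in residue classes \cite[Proposition 2.1]{Cp}.

Holdridge \cite[Theorem 1.2]{H} proved \eqref{main_eq} when $f_1(n)=n$, $f_2$ is a polynomial and $(f_2,\dots,f_s)$ is totally-homogeneously equidistributed. That paper notes that $f_1$ may be replaced by another linear polynomial, and asks whether \eqref{main_eq} holds for all independent polynomials \cite[(1.3)]{H}. The linear entry is important in these arguments, because its multiples of a prime $p$ are easy to parametrise and because it restricts $p$ to size $O(N)$. We know of no earlier result which covers even the pair $(\sqrt2\,n^2,\sqrt3\,n^2)$. Our first theorem contains Holdridge's theorem and answers the question.

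\begin{thm}\label{thm_zeta}
Let $s\ge2$ and $f_1,\dots,f_s:\bN\to\bR$. Suppose that $f_1$ and $f_2$ are polynomials and that $(\floor{f_1},\dots,\floor{f_s})$ is equidistributed in residue classes. Then \eqref{main_eq} holds. In particular, \eqref{main_eq} holds for all independent polynomials $f_1,\dots,f_s$.
\end{thm}

For polynomials the equidistribution hypothesis can be dropped altogether, at the price of a different constant. Any $\mathbf f\in\bR[x]^s$ can be written as
\begin{equation}\label{splitting}
\mathbf f=\mathbf c+\mathbf f^\flat+U\mathbf g,
\end{equation}
where $\mathbf c\in\bR^s$, $\mathbf f^\flat\in\bQ[x]^s$, $U$ is an integer $s\times\ell$ matrix and $\mathbf g$ consists of $\ell\ge0$ independent polynomials. To see this, take a basis for the $\bQ$-span of the $f_i$ modulo $\bQ[x]+\bR$ and divide it by a suitable integer. Let $q$ be a common denominator for the coefficients of $\mathbf f^\flat$. For $a\in\bZ$ and $\theta\in[0,1)^\ell$, the function
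\[
\mathbf F_{a,\theta}(k,z)=\floor{\mathbf c+\mathbf f^\flat(qk+a)+U(\theta+z)}\qquad(k\in\bZ,\ z\in\bZ^\ell)
\]
is a vector of polynomials in $(k,z)$ with integer coefficients. Let $\omega_{a,\theta}(p)$ be the number of its zeros in $\bF_p^{1+\ell}$.

\begin{thm}\label{thm_poly}
For arbitrary real polynomials $f_1,\dots,f_s$, the set of $n\in\bN$ with $\gcd(\floor{f_1(n)},\dots,\floor{f_s(n)})=1$ has natural density
\[
\frac1q\sum_{a=0}^{q-1}\int_{[0,1)^\ell}\prod_p\left(1-\frac{\omega_{a,\theta}(p)}{p^{1+\ell}}\right)d\theta .
\]
\end{thm}

The integrand takes finitely many values, so this is a finite convex combination of Euler products. For example, let $f$ have an irrational nonconstant coefficient and let $b\ge2$ be an integer. The densities for the pairs $(n^2+1,f(n))$ and $(f(n),bf(n))$ are respectively
\[
\frac34\prod_{p\equiv1\ (\mathrm{mod}\ 4)}\left(1-\frac2{p^2}\right)\qquad\text{and}\qquad\frac1b\sum_{c=1}^{b-1}\frac{\varphi(c)}{c}.
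\]

Both theorems come from a local-global principle for a much larger class of functions. The \emph{generalised polynomials} on $\bZ^m$ form the smallest class of functions that contains the real polynomials and is closed under sums, products and taking integer parts. An example is $\floor{\alpha n_1\floor{\beta n_2^2}}-n_1\floor{\gamma n_2}$. For a tuple $\bu=(u_1,\dots,u_s)$ of integer-valued generalised polynomials, put
\[
\rho(D)=\dens\{n\in\bN^m: D\mid\gcd\bu(n)\}.
\]
This density exists. Indeed, the indicator function of $D\mid u$ is $\floor{u/D}-\floor{(u-1)/D}$, and Bergelson and Leibman \cite{BL} proved that every bounded generalised polynomial has a mean value. Write $\Pi_R=\prod_{p\le R}p$.

\begin{thm}\label{thm_gp}
Let $m,s\ge1$ and let $u_1,\dots,u_s:\bZ^m\to\bZ$ be any generalised polynomials. For every $k\in\bN$, the following density exists and satisfies
\[
\dens\{n\in\bN^m:\gcd\bu(n)=k\}=\lim_{R\to\infty}\sum_{D\mid\Pi_R}\mu(D)\rho(kD).
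\]
\end{thm}

For polynomials with integer coefficients this is the formula of Ekedahl \cite{E} and Poonen \cite{P}. We deduce Theorem \ref{thm_gp} from a version of their geometric sieve for flows on nilpotent groups, Theorem \ref{sieve}. Our argument gives no rate of convergence, so it does not recover the error terms obtained in special cases in \cite{BS} and \cite{Ct}.

\section*{Notation}
We write $[N]=\{1,\dots,N\}$, $\mu$ for the M\"obius function, $\varphi$ for Euler's function and $\vol$ for Lebesgue measure. The letter $p$ denotes a prime, and $\gcd(0,\dots,0)=0$. Densities of subsets of $\bN^m$ are taken along $[N]^m$, and densities of measurable subsets of $\bR^m$ along $[0,N]^m$. Upper density is written $\udens$.

The norm $|\cdot|$ is the maximum norm, and $\osc_BF=\sup_BF-\inf_BF$. Cubes and boxes have sides parallel to the axes. Integer parts of vectors are taken coordinatewise unless they carry a subscript. We often use the fact that a nonzero polynomial of degree at most $e$ has at most $ep^{r-1}$ zeros in $\bF_p^r$.

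\section*{Outline of the proof}
As in \cite{Cp} and \cite{H}, the difficulty is to show that large primes rarely divide the greatest common divisor. Consider two independent polynomials $f_1,f_2$, and first the primes $p>N^\eps$.

If the fractional parts of $f_1$ and $f_2$ are nearly constant along an arithmetic progression, then their integer parts agree there with two rational polynomials. A prime which divides both integer parts at some term divides the resultant of these polynomials. The resultant has size $N^{O(1)}$, so if it is nonzero it has $O(1/\eps)$ prime factors above $N^\eps$. But if a positive proportion of $n\le N$ had such a common prime factor, then Szemer\'edi's theorem would give long progressions of such $n$. We can arrange that the primes attached to the terms are distinct, and this is a contradiction.

For smaller primes, equidistribution modulo $p$ can fail badly when the coefficients are Liouville numbers. In Section \ref{sec_decomp} we sort all the primes into boundedly many classes. For each class we cut the range into cells. On a cell, the integer parts are polynomials in new integer variables $z$, and $z$ is well distributed modulo every prime of the class. The usual geometric sieve then applies, unless these polynomials have a common factor in $\bZ[z]$ which is either nonconstant or a large prime. In Section \ref{sec_local} we show that both obstructions are rare, by running the argument of the previous paragraph in $\bZ[z]$ instead of $\bZ$.

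We work throughout with flows on nilpotent groups, which encode all generalised polynomials (Section \ref{sec_rep}). Using a continuous time parameter means that no congruence conditions on $n$ arise.

Several ingredients are borrowed. The use of resultants to control common prime factors goes back to \cite{E,P}. The link between generalised polynomials and nilpotent groups is due to Bergelson and Leibman \cite{BL}. The recursion in Section \ref{sec_decomp} is modelled on the factorisation theorem of Green and Tao \cite{GT}. Polynomial behaviour of integer parts on progressions and similar sets has been used before, for example in \cite{FW,SY,T}. Like \cite{Cp,H}, we discard a set of density zero on which an auxiliary integer vanishes.

\section{Flows on nilpotent groups}\label{sec_flows}

An \emph{integral group} of dimension $r$ is the space $G=\bR^r$ with a nilpotent Lie bracket whose Baker--Campbell--Hausdorff product has the form
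\begin{equation}\label{law}
(x*y)_i=x_i+y_i+Q_i(x_1,\dots,x_{i-1},y_1,\dots,y_{i-1}),
\end{equation}
where the polynomials $Q_i$ have integer coefficients. Its \emph{height} is the largest absolute value of these coefficients. Every monomial of $Q_i$ has degree between $2$ and $r$. The identity is $0$, we have $x^{-1}=-x$, and Lebesgue measure is a two-sided Haar measure. The sets $\Gamma=\bZ^r$ and $q\bZ^r$ are subgroups, and the cosets of $q\bZ^r$ in $\Gamma$ are the residue classes modulo $q$. Since \eqref{law} has integer coefficients, it defines a group law on $A^r$ for every commutative ring $A$.

Every unipotent algebraic group over $\bQ$ is isomorphic over $\bQ$, through the logarithm, to an integral group. Indeed, a rational basis of the Lie algebra adapted to a central series gives the shape \eqref{law}, and multiplying the basis by a suitable integer clears the denominators. In particular this applies to any rational subalgebra $H$ of an integral group.

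Solving \eqref{law} one coordinate at a time, we can write each $x\in G$ uniquely as
\[
x=\fp{x}*\ip{x},\qquad\fp{x}\in[0,1)^r,\quad\ip{x}\in\Gamma.
\]
It follows that $H\cap\Gamma$ is cocompact in $H$ for every rational subalgebra $H$. We have $\ip{x*\gamma}=\ip{x}*\gamma$ for $\gamma\in\Gamma$, and hence
\begin{equation}\label{shift}
\ip{y*x}=\ip{y*\fp{x}}*\ip{x}.
\end{equation}
When $y$ ranges over a bounded set, the first factor on the right ranges over a finite set independent of $x$.

A \emph{character} of $G$ is a linear form $\eta$ with integer coefficients which vanishes on all brackets. It is a homomorphism $G\to\bR$. A \emph{flow} is a continuous homomorphism $\phi:\bR^m\to G$, or equivalently a linear map whose values commute. It is \emph{irrational} if $\eta\circ\phi\ne0$ for every nonzero character $\eta$. We always write
\[
w(t)=\ip{\phi(t)}.
\]

\begin{thm}\label{sieve}
Let $\phi$ be an irrational flow in an integral group of dimension $r\ge1$. Let $F_1,F_2\in\bZ[x_1,\dots,x_r]$ be nonzero and have no common nonconstant factor. Then
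\[
\lim_{R\to\infty}\udens\{t\in\bR^m:\exists\,p>R,\ p\mid F_1(w(t)),\ p\mid F_2(w(t))\}=0.
\]
\end{thm}

Our analytic input is the quantitative Leibman theorem of Green and Tao, in the following form.

\begin{lemma}\label{equid}
Given $r,m,d\ge1$ there is a constant $C$ with the following property. Let $M\ge2$, let $G$ be an integral group of dimension $r$ and height at most $M$, let $g:\bR^m\to G$ be a polynomial map of degree at most $d$, and let $B\subset\bR^m$ be a cube. Suppose that $\osc_B(\eta\circ g)>M^C$ for every nonzero character $\eta$ with $|\eta|\le M^C$. Then for every box $I\subseteq[0,1)^r$, every $q\in\bN$ with $q\le M$ and every $a\in\bZ^r$,
\[
\left|\frac{\vol\{t\in B:\fp{g(t)}\in I,\ \ip{g(t)}\equiv a\ (\mathrm{mod}\ q)\}}{\vol B}-\frac{\vol I}{q^r}\right|\le\frac1M.
\]
\end{lemma}

\begin{proof}
We use the equal sides case of \cite[Theorem 8.6]{GT}, proved in \cite{GTe}, which says the following. Let $0<\delta<1/2$, let $G/\Lambda$ have a $\delta^{-1}$-rational Mal'cev basis adapted to a filtration $G_\bullet$, and let $\tilde g\in\mathrm{poly}(\bZ^m,G_\bullet)$. Suppose that the average of some function $\Phi$ over the points $\tilde g(k)\Lambda$, $k\in[n]^m$, differs from its integral by more than $\delta\|\Phi\|_{\mathrm{Lip}}$. Then there is a nontrivial horizontal character $\chi$ of size at most $\delta^{-O(1)}$ such that, writing $\chi(\tilde g(k))=\sum_{\mathbf i}\alpha_{\mathbf i}\binom k{\mathbf i}$,
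\begin{equation}\label{smooth}
\|\alpha_{\mathbf i}\|_{\bR/\bZ}\le\delta^{-O(1)}n^{-(i_1+\dots+i_m)}\qquad(\mathbf i\ne0).
\end{equation}
The exponents depend only on $m$, $r$ and the degree of $G_\bullet$.

Take $\Lambda=q\bZ^r$. Let the $i$th term of $G_\bullet$, for $i\ge1$, be the $\lceil i/d\rceil$th term of the lower central series. Then every polynomial map $\bZ^m\to G$ of degree at most $d$ lies in $\mathrm{poly}(\bZ^m,G_\bullet)$. The standard basis is an $M^{O(1)}$-rational weak basis for $G/\Lambda$, and the terms of $G_\bullet$ are $M^{O(1)}$-rational. So \cite[Proposition A.9]{GT} gives an adapted Mal'cev basis consisting of $M^{O(1)}$-rational combinations of the standard one.

We may suppose that $0\le a_i<q$. Choose $\psi_\pm:\bR^r\to[0,1]$, supported in $[-1,2]^r$ and with Lipschitz constant $O(M)$, such that $\psi_-\le1_I\le\psi_+$ and $\int(\psi_+-\psi_-)\le1/(2M)$. The functions
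\[
\Phi_\pm(x\Lambda)=\sum_{\gamma\in\Lambda}\psi_\pm(x*\gamma*a^{-1})
\]
lie above and below the indicator function of the conditions $\fp{x}\in I$, $\ip{x}\equiv a\pmod q$. Their integrals are $q^{-r}\int\psi_\pm$. Their Lipschitz norms are at most $M^{O(1)}$, by the comparison between the metric and the coordinates in \cite[Lemma A.4]{GT}.

If the conclusion fails, then the average of one of $\Phi_\pm(g(t)\Lambda)$ over $B=t_0+[0,S]^m$ differs from its integral by more than $1/(2M)$. For all large $n$ the same is true of the average along $\tilde g(k)=g(t_0+Sk/n)$, $k\in[n]^m$. We therefore obtain \eqref{smooth} with $\delta^{-1}=M^{O(1)}$, and the same $\chi$ occurs for infinitely many $n$. Lift $\chi$ to a real-valued homomorphism. As $n\to\infty$, the $\alpha_{\mathbf i}$ with $\mathbf i\ne0$ tend to zero, so \eqref{smooth} bounds their absolute values. Hence $\osc_B(\chi\circ g)\le M^{O(1)}$. Now $\eta=q\chi$ is a nonzero character with $|\eta|\le M^{O(1)}$, which contradicts the hypothesis if $C$ is large enough.
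\end{proof}

\begin{lemma}\label{zariski}
Let $\phi$ be an irrational flow in an integral group $G$ of dimension $r\ge1$.
\begin{enumerate}[(i)]
\item For all $q\in\bN$ and $a\in\bZ^r$, the set of $t$ with $w(t)\equiv a\pmod q$ has density $q^{-r}$.
\item For every nonzero $F\in\bZ[x]$, the set of $t$ with $F(w(t))=0$ has density $0$.
\item Let $e\in\bN$ and $\eps>0$, and let $L$ be sufficiently large. Then for every $y\in G$ and every nonzero $F\in\bZ[x]$ of degree at most $e$,
\[
\#\{j\in[L]^m:F(\ip{\phi(j)*y})=0\}\le\eps L^m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonzero character $\eta$ we have $\eta(\phi(t)*y)=\eta(\phi(t))+\eta(y)$, and $\eta\circ\phi$ is a nonzero linear form. So for fixed $M$, Lemma \ref{equid} applies to $\phi(t)*y$ on all sufficiently large cubes, uniformly in $y$. This gives (i).

We may take $F$ to be primitive, so that it has at most $ep^{r-1}$ zeros modulo any prime $p$, where $e\ge\deg F$. Fix $p>2e/\eps$ and take $M\ge p^r$. Then on every sufficiently large cube $B$,
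\begin{equation}\label{cts_zeros}
\vol\{t\in B:F(\ip{\phi(t)*y})=0\}\le\eps\vol B,
\end{equation}
uniformly in $y$ and $F$. This gives (ii).

By \eqref{shift} there is a fixed finite set $\mathcal D\subset\Gamma$ such that $\ip{\phi(j)*y}\in\mathcal D*\ip{\phi(t)*y}$ whenever $t\in j+[0,1)^m$. So (iii) follows from \eqref{cts_zeros} for the nonzero polynomial $\prod_{b\in\mathcal D}F(b*x)$, whose degree is bounded in terms of $e$, $G$ and $\phi$.
\end{proof}

\section{Representing generalised polynomials}\label{sec_rep}

We need a variant of the representation theorem of \cite{BL}, for unbounded functions and in terms of integer parts. We give a direct proof.

\begin{lemma}\label{rep}
Let $\bu$ be an $s$-tuple of integer-valued generalised polynomials on $\bZ^m$. There exist an irrational flow $\phi$ in an integral group of dimension $r\ge1$, an integer $c\ge1$ and a finite set $\mathcal F\subset\bZ[x_1,\dots,x_r]^s$ with the following property. For all $n\in\bZ^m$ and $t\in n+[0,1)^m$, there is $\mathbf F\in\mathcal F$ with
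\[
c\,\bu(n)=\mathbf F(w(t)).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a flow in the real points of a unipotent group $G$ over $\bQ$. An \emph{approximation} to $\phi$ is a map $v:\bZ^m\to G(\bQ)$ such that $\phi(n)v(n)^{-1}$ is bounded and the coordinates of all the $v(n)$ have a common denominator. This notion is unchanged by polynomial changes of coordinates over $\bQ$. In integral coordinates, $w$ is an approximation. If $v,v'$ are two approximations, then $v(n)v'(n)^{-1}$ is bounded and has a common denominator, so it takes finitely many values.

Say that $\phi$ \emph{represents} $u:\bZ^m\to\bR$ if there is a finite set of real polynomials on $G$ such that, for each $n$, we have $u(n)=F(v(n))$ for some $F$ in the set. Say that it does so \emph{rationally} if these polynomials have rational coefficients. By the previous paragraph, neither property depends on $v$. Both are kept when $\phi$ is replaced by its product with another flow.

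The identity flow in $\bR^m$ represents every real polynomial, and the functions represented by some flow are closed under sums and products. We claim that if $u$ is represented by some flow, then $\floor u$ is rationally represented by some flow. By taking products of flows, it suffices to treat $u(n)=F(w(n))$, where $G$ is integral and $F$ is a single real polynomial.

Let $G$ act on polynomials by $(y\cdot A)(x)=A(x*y)$. Let $V$ be spanned by the translates of all polynomials of degree at most $\deg F$. This space is finite-dimensional, invariant and defined over $\bQ$, so its elements with integer coefficients form a lattice $V_\bZ$. The group $G'=V\rtimes G$, with law
\[
(A,y)(A',y')=(A+y\cdot A',\,y*y'),
\]
is unipotent over $\bQ$, being an extension of one unipotent group by another. Conjugating $(0,\phi(t))$ by $(-F,0)$ gives the flow
\[
\phi'(t)=(\phi(t)\cdot F-F,\ \phi(t)).
\]
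Write $w(n)\cdot F=A_n+\theta_n$, with $A_n\in V_\bZ$ and $\theta_n$ bounded, and put $\xi_n=\fp{\phi(n)}$. Then
\[
\phi'(n)=(\xi_n\cdot\theta_n-F,\ \xi_n)\,(A_n,w(n)).
\]
The first factor is bounded, so $(A_n,w(n))$ is an approximation to $\phi'$. Moreover $F(w(n))=A_n(0)+\theta_n(0)$, so $\floor{F(w(n))}-A_n(0)$ is a bounded integer. Since $(A,y)\mapsto A(0)$ is a rational polynomial on $G'$, the claim follows.

Thus every generalised polynomial is represented by some flow. Since $u_i=\floor{u_i}$, there is one flow $\phi$ which rationally represents all the $u_i$. We may include the identity flow as a factor, so that $\phi\ne0$. Let $H$ be the smallest rational subalgebra containing the image of $\phi$, and give it integral coordinates. The flow is irrational in $H$, because the kernel of a nonzero character is a smaller rational subalgebra. The integer part of $\phi(n)$ in $H$ is an approximation to $\phi$ in the original group, so we may replace that group by $H$.

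Finally, \eqref{shift} gives $w(n)=b*w(t)$ for $t\in n+[0,1)^m$, with $b$ in a fixed finite set. Composing our polynomials with these translations and clearing denominators gives $\mathcal F$ and $c$.
\end{proof}

\section{A decomposition of the primes}\label{sec_decomp}

From here to the end of Section \ref{sec_sieve}, we fix $G,\phi,F_1,F_2$ as in Theorem \ref{sieve}. Implied constants may depend on them, but never on $N$. Put $\Omega=[-1,1]^r*[0,1]^r$, a compact subset of $G$.

\begin{prop}\label{cells}
There is an integer $K\ge1$ such that the following holds for every $N\ge1$. The primes can be partitioned into classes $\mathcal P_0,\dots,\mathcal P_r$, some possibly empty. For each $i$ there are a finite measurable partition of $B=[0,N]^m$ into cells $X$, weights $\nu(X)\ge0$ of total at most $N^m$, maps $\Psi_X\in\bZ[z_1,\dots,z_{r-i}]^r$ and a measurable function $z:B\to\bZ^{r-i}$ such that:
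\begin{enumerate}[(a)]
\item $\Psi_X$ has degree at most $K$, and its coefficients have absolute value at most $p^K$ for every $p\in\mathcal P_i$;
\item $\phi(t)\in\Omega*\Psi_X(z(t))$ for all $t\in X$;
\item for every $p\in\mathcal P_i$ and $a\in\bZ^{r-i}$,
\[
\vol\{t\in X:z(t)\equiv a\ (\mathrm{mod}\ p)\}\le2\nu(X)p^{-(r-i)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{A chain of subgroups.} For $0\le i\le r$ we construct an integral group $G_i$ of dimension $r-i$, a homomorphism $U_i:G_i\to G$ given by an integer matrix, and polynomial maps $g_i:\bR^m\to G_i$ and $\eps_i:\bR^m\to G$ of bounded degree, such that
\begin{equation}\label{factor}
\phi=\eps_i*U_ig_i,\qquad g_i(0)=0.
\end{equation}
We also choose an integer $M_i\ge2$ which bounds the height of $G_i$, the entries of $U_i$ and $\sup_B|\eps_i|$. We start with $G_0=G$, $U_0$ the identity, $g_0=\phi$, $\eps_0=0$ and $M_0=O(1)$.

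Let $i<r$. The first coordinate is a nonzero character of $G_i$, so we can define
\[
T_i=\min_{\eta\ne0}\max\Big\{|\eta|,\ \sup_B|\eta\circ g_i|\Big\},
\]
where $\eta$ runs over characters of $G_i$. Take $\eta$ attaining the minimum, and let $\eta_l$ be its last nonzero coefficient. Put $\lambda(t)=\eta(g_i(t))e_l/\eta_l$, where $e_l$ is the $l$th basis vector. Then $\lambda(0)=0$, $\sup_B|\lambda|\le T_i$, and $\lambda^{-1}*g_i$ takes values in $\ker\eta$.

Parametrise $\ker\eta$ by $x=Vz$, where $z=(z_k)_{k\ne l}$ and
\[
x_k=\eta_l^2z_k\quad(k\ne l),\qquad x_l=-\eta_l\sum_{k<l}\eta_kz_k.
\]
In these coordinates, the $k$th component of the group law is
\[
z_k+z_k'+\eta_l^{-2}Q_k(Vz,Vz'),
\]
where $Q_k$ comes from the law of $G_i$. The last term involves only coordinates of index less than $k$. It has integer coefficients, since $\eta_l$ divides every entry of $V$ and every monomial of $Q_k$ has degree at least $2$. So this defines an integral group $G_{i+1}$. Put
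\[
U_{i+1}=U_iV,\qquad g_{i+1}=V^{-1}(\lambda^{-1}*g_i),\qquad\eps_{i+1}=\eps_i*U_i\lambda.
\]
Then \eqref{factor} holds for $i+1$, and we can take
\begin{equation}\label{growth}
M_{i+1}\le(M_iT_i)^{O(1)}.
\end{equation}
At the last step $G_r$ is trivial, and we set $T_r=\infty$.

\emph{The cells.} Fix $i$ and put $S=M_i^{C_0}$, for a large constant $C_0\in\bN$. Divide $B$ into $S^m$ congruent cubes $B'$ and $[0,1)^{r-i}$ into $S^{r-i}$ congruent cubes $I$. Define
\[
X=\{t\in B':\{g_i(t)\}_{G_i}\in I\},\qquad\nu(X)=\vol B'\cdot\vol I,\qquad z(t)=\floor{g_i(t)}_{G_i}.
\]
The polynomial map $Y(t,\xi)=\eps_i(t)*U_i\xi$ has bounded degree and has size at most $M_i^{O(1)}$ on $B\times[0,1]^{r-i}$. After $B$ is rescaled to the unit cube, its coefficients are therefore at most $M_i^{O(1)}$. So it varies by at most $M_i^{O(1)}/S$ on $B'\times I$. Let $y_X$ be one of its values there. If $C_0$ is large enough, then $|Y*y_X^{-1}|\le1$ on $B'\times I$. Put
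\[
\Psi_X(z)=\ip{y_X}*U_iz.
\]
This has degree at most $r$ and coefficients of size at most $M_i^{O(1)}$. For $t\in X$ and $\xi=\{g_i(t)\}_{G_i}$, \eqref{factor} gives
\[
\phi(t)=\big(Y(t,\xi)*y_X^{-1}\big)*\fp{y_X}*\Psi_X(z(t)),
\]
which proves (b).

\emph{The classes.} Let $C_1$ be a constant which is large in terms of $C_0$. Put $p$ in $\mathcal P_i$ if $i$ is the least index with $T_i>(pM_i)^{C_1}$. For such $p$, \eqref{growth} gives $M_{k+1}\le(pM_k)^{O(1)}$ for all $k<i$. Hence $M_i\le p^{O(1)}$, which proves (a).

Part (c) is trivial for $i=r$. For $i<r$ it follows from Lemma \ref{equid}, applied to $g_i$ on $B'$ with $q=p$ and $M=(pS)^r$, provided that the hypothesis of that lemma holds. If it does not, then some nonzero character $\eta$ of $G_i$ has $|\eta|\le M^{O(1)}$ and $\osc_{B'}(\eta\circ g_i)\le M^{O(1)}$. As $\eta\circ g_i$ is a polynomial of bounded degree vanishing at $0$, this implies $\sup_B|\eta\circ g_i|\le(SM)^{O(1)}$. So $T_i\le(pM_i)^{O(1)}$, with an exponent independent of $C_1$. For large $C_1$ this contradicts $p\in\mathcal P_i$.
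\end{proof}

\section{The analysis on progressions}\label{sec_local}

In this section we show that the polynomials arising from Proposition \ref{cells} rarely have a large common factor. We first find progressions on which integer parts are polynomial.

\begin{lemma}\label{poly_ap}
For each $h>r$ there is a finite partition of $[0,1)^r$ with the following property. Let $y\in G$, $j,q\in\bZ^m$ and $x_k=\phi(j+kq)*y$. If $\fp{x_0},\dots,\fp{x_{h-1}}$ lie in the same part, then there is $\gamma\in\bQ[k]^r$ of degree at most $r$ such that $\ip{x_k}=\gamma(k)$ for $0\le k<h$.
\end{lemma}

\begin{proof}
Let $\mathfrak g_0=\mathfrak g_1=G$ and $\mathfrak g_{l+1}=[G,\mathfrak g_l]$ for $l\ge1$, so that $[\mathfrak g_l,\mathfrak g_{l'}]\subseteq\mathfrak g_{l+l'}$ and $\mathfrak g_{r+1}=0$. Consider the Hall--Petresco group
\[
\mathcal H=\Big\{\Big(\sum_{l=0}^rk^lX_l\Big)_{0\le k<h}:X_l\in\mathfrak g_l\Big\}\subseteq G^h.
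\]
It is a rational subalgebra, so $\mathcal H=\mathcal K*(\mathcal H\cap\Gamma^h)$ for some compact $\mathcal K\subseteq\mathcal H$. The closed set $\Gamma^h\setminus\mathcal H$ is disjoint from $\mathcal K$, and so from $\mathcal U*\mathcal K$ for some neighbourhood $\mathcal U$ of the identity in $G^h$. It follows that
\begin{equation}\label{discrete}
(\mathcal U*\mathcal H)\cap\Gamma^h\subseteq\mathcal H.
\end{equation}

We have
\[
\ip{x_k}=\big(\fp{x_k}^{-1}*\fp{x_0}\big)*\big(\fp{x_0}^{-1}*(\phi(j)+k\phi(q))*y\big).
\]
Regard both factors as tuples indexed by $k$. The second lies in $\mathcal H$, since $\mathcal H$ contains all constant and linear sequences. The first lies in $\mathcal U$ if the partition is fine enough. By \eqref{discrete}, $(\ip{x_k})_k\in\mathcal H$. So $\ip{x_k}$ is a polynomial in $k$ of degree at most $r$, and its coefficients are rational by interpolation.
\end{proof}

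We use Szemer\'edi's theorem \cite{Sz} in the counting form given by Varnavides' averaging argument \cite{V}.

\begin{lemma}\label{szem}
For $\delta>0$ and $h,m\in\bN$ there is $c>0$ such that, for every $L$ and every $J\subseteq[L]^m$ with $\#J\ge\delta L^m$, there are at least $cL^{2m}$ pairs $(j,q)\in\bZ^m\times\bZ^m$ with $j+kq\in J$ for $0\le k<h$.
\end{lemma}

\begin{proof}
The case $m=1$ is the result just quoted. In general, the map $j\mapsto\sum_ij_i(2L)^{i-1}$ embeds $[L]^m$ in $[(2L)^m]$, and both preserves and reflects the relation $a+a''=2a'$. So it reduces the statement to the case $m=1$.
\end{proof}

Let $\Psi\in\bZ[z]^r$, where $z$ is a tuple of at most $r$ variables, possibly empty. Call a prime element of $\bZ[z]$ \emph{$P$-large} if it is nonconstant, or if it is $\pm p$ with $p\ge P$. Call $\beta\in\Gamma$ \emph{singular} for $(\Psi,P)$ if some $P$-large prime element divides both $F_1(\beta*\Psi)$ and $F_2(\beta*\Psi)$.

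\begin{prop}\label{local}
Let $K\in\bN$ and $\delta>0$. There exist $L,P_0\in\bN$ and a nonzero $E\in\bZ[x_1,\dots,x_r]$ with the following property. Let $P\ge P_0$ and $y\in\Omega$. Let $\Psi$ have degree at most $K$ and coefficients of absolute value at most $P^K$, and suppose that $E(\Psi)\ne0$ in $\bZ[z]$. Then $\ip{\phi(j)*y}$ is singular for $(\Psi,P)$ for at most $\delta L^m$ values of $j\in[L]^m$.
\end{prop}

\begin{proof}
\emph{Resultants.} Let $\gamma\in\bQ[k]^r$ have degree at most $r$. The substitution $x\mapsto\gamma(k)*x$ is an automorphism of $\bQ[k,x]$. So $F_1(\gamma(k)*x)$ and $F_2(\gamma(k)*x)$ are coprime in this ring. Take their resultant with respect to $k$, or the first of them if neither involves $k$, and clear denominators. We obtain a nonzero $\Delta_\gamma\in\bZ[x]$ and $A_1,A_2\in\bZ[k,x]$ with
\begin{equation}\label{bezout}
\Delta_\gamma(x)=A_1(k,x)F_1(\gamma(k)*x)+A_2(k,x)F_2(\gamma(k)*x).
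\end{equation}
There is an integer $e\ge r\deg F_1$, depending only on $G,F_1,F_2$, such that $\deg\Delta_\gamma\le e$ for all $\gamma$.

\emph{Parameters.} Put $h=2eK+r+2$, and let $\kappa$ be the number of parts in Lemma \ref{poly_ap} for this $h$. Let $c$ be given by Lemma \ref{szem} for density $\delta/\kappa$, and put $\eps=c/(2h^2)$. Choose $L$ so that Lemma \ref{zariski}(iii) holds for $e$ and $\eps$. The set
\begin{equation}\label{patterns}
\mathcal B=\{\ip{\phi(j)*y}:j\in[L]^m,\ y\in\Omega\}
\end{equation}
is finite. So only finitely many $\gamma$ of degree at most $r$ have $\gamma(0),\dots,\gamma(r)\in\mathcal B$. Let $E$ be the product of the corresponding $\Delta_\gamma$. Finally, take $P_0$ large in terms of all these choices. Given $P,y,\Psi$, write $\beta_j=\ip{\phi(j)*y}$.

\emph{No prime occurs often.} We claim that each $P$-large prime element $\pi$ divides $F_1(\beta_j*\Psi)$ for at most $\eps L^m$ values of $j\in[L]^m$. Let $J_\pi$ be the set of these $j$, and let $\Bbbk$ be the fraction field of $\bZ[z]/(\pi)$. Its characteristic is $0$ or at least $P_0$, so $F_1\ne0$ in $\Bbbk[x]$. Since translation by $\Psi$ is invertible, $F_1(x*\Psi)$ is also nonzero in $\Bbbk[x]$. It has degree at most $e$ and vanishes at $\beta_j$ for every $j\in J_\pi$.

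Form the integer matrix with one row for each $j\in J_\pi$, listing the monomials of degree at most $e$ evaluated at $\beta_j$. Its columns are linearly dependent over $\Bbbk$. Its minors are bounded in terms of $\mathcal B$ and $e$, so for large $P_0$ a minor vanishes in $\Bbbk$ only if it is zero. The columns are therefore dependent over $\bQ$. This means that a nonzero integer polynomial of degree at most $e$ vanishes at all $\beta_j$ with $j\in J_\pi$. The claim follows from the choice of $L$.

\emph{A progression with distinct primes.} Suppose that more than $\delta L^m$ of the $\beta_j$ are singular. For each of them choose a $P$-large common prime factor $\pi_j$, defined up to sign. There is a set $J$ of at least $\delta L^m/\kappa$ such indices for which the points $\fp{\phi(j)*y}$ lie in one part of the partition. By Lemma \ref{szem}, $J$ contains at least $cL^{2m}$ progressions of length $h$.

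By the claim, at most $\eps L^{2m}$ ordered pairs $(j,j')\in J^2$ have $\pi_j=\pi_{j'}$. A progression is determined by its terms in any two given positions. So at most $h^2\eps L^{2m}<cL^{2m}$ of our progressions have the same prime in two positions. Hence there is a progression $(j+kq)_{0\le k<h}$ in $J$ whose $h$ primes are distinct.

By Lemma \ref{poly_ap}, $\beta_{j+kq}=\gamma(k)$ for one of the $\gamma$ used to define $E$. Substituting $x=\Psi$ and $k=0,\dots,h-1$ in \eqref{bezout}, we see that all $h$ primes divide $\Delta_\gamma(\Psi)$. This polynomial is nonzero, because it divides $E(\Psi)$. Its degree is at most $eK$, and for large $P_0$ its coefficients are at most $P^{eK+1}$ in absolute value. So it has at most $eK$ nonconstant prime factors and at most $eK+1$ constant prime factors $p\ge P$. Since $h>2eK+1$, this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{sieve}}\label{sec_sieve}

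The nonsingular $\beta$ are handled by the following standard count.

\begin{lemma}\label{codim}
Let $P\ge2$ and $0\le n\le r$. Let $A_1,A_2\in\bZ[z_1,\dots,z_n]$ have degree at most $K'$, coefficients of absolute value at most $P^{K'}$, and no common $P$-large prime factor. If $\omega(p)$ is the number of their common zeros in $\bF_p^n$, then
\[
\sum_{p\ge P}\frac{\omega(p)}{p^n}\ll_{K'}\frac1P.
\]
\end{lemma}

\begin{proof}
For every $p\ge P$, one of $A_1,A_2$ is nonzero modulo $p$, so $\omega(p)p^{-n}\le K'/p$. A nonzero integer $\Delta$ with $|\Delta|\le P^{O_{K'}(1)}$ has $O_{K'}(1)$ prime factors $p\ge P$. It therefore suffices to find such a $\Delta$ with $\omega(p)p^{-n}\ll_{K'}p^{-2}$ whenever $p\nmid\Delta$.

If some $A_i$ is a nonzero constant, take $\Delta=A_i$. Otherwise both are nonconstant, since neither can then be zero. After a substitution $z_k\mapsto z_k+c_kz_1$ for $k\ge2$, with integers $0\le c_k\le K'$, we may suppose that $A_1$ has positive degree in $z_1$ and that its leading coefficient in $z_1$ is a nonzero integer $a$. The resultant of $A_1$ and $A_2$ with respect to $z_1$ is a nonzero element of $\bZ[z_2,\dots,z_n]$. Let $\Delta$ be $a$ times one of its nonzero coefficients. For $p\nmid\Delta$, the resultant has $O_{K'}(p^{n-2})$ zeros modulo $p$, and none if $n=1$. Every common zero lies above one of these, and each has at most $K'$ zeros of $A_1$ above it.
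\end{proof}

\begin{proof}[Proof of Theorem \ref{sieve}]
Let $\delta>0$. Take $K$ from Proposition \ref{cells}, then $L,P_0,E$ from Proposition \ref{local}, and let $\mathcal B$ be the finite set \eqref{patterns}. Put
\[
\mathcal Z=\{t\in\bR^m:E(\ip{y}^{-1}*w(t))=0\text{ for some }y\in\Omega\}.
\]
Since $\ip{y}$ takes finitely many values, $\mathcal Z$ has density $0$ by Lemma \ref{zariski}(ii).

Let $R\ge P_0$, and apply Proposition \ref{cells} to $B=[0,N]^m$. Fix a class $\mathcal P_i$ containing a prime greater than $R$, and let $P$ be the least such prime. Let $\mathcal S_i$ be the set of $t\in\bR^m$ for which some $p\in\mathcal P_i$ with $p\ge P$ divides both $F_1(w(t))$ and $F_2(w(t))$.

For $t$ in a cell $X$, write $\phi(t)=y(t)*\Psi_X(z(t))$ with $y(t)\in\Omega$. Then for all $j\in\bZ^m$,
\begin{equation}\label{cocycle}
w(t+j)=\ip{\phi(j)*y(t)}*\Psi_X(z(t)).
\end{equation}
Let $\mathcal Z_i$ be the set of $t\in B$ with the following property, where $X$ is the cell of $t$: there are $\beta\in\mathcal B$, nonsingular for $(\Psi_X,P)$, and $p\in\mathcal P_i$ with $p\ge P$, such that $p$ divides both $F_1(\beta*\Psi_X(z(t)))$ and $F_2(\beta*\Psi_X(z(t)))$. By Proposition \ref{cells}(a), Lemma \ref{codim} applies to these pairs of polynomials, with $K'$ independent of $N$, $R$ and $X$. Summing Proposition \ref{cells}(c) over their common zeros, and then over $p$, $\beta$ and $X$, gives
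\[
\vol\mathcal Z_i\ll_\delta\sum_X\frac{\nu(X)}P\le\frac{N^m}R.
\]

Now let $t\in X\setminus(\mathcal Z\cup\mathcal Z_i)$. Taking $j=0$ in \eqref{cocycle} shows that $E(\Psi_X(z(t)))\ne0$, so $E(\Psi_X)\ne0$. If $j\in[L]^m$ and $t+j\in\mathcal S_i$, then \eqref{cocycle} and $t\notin\mathcal Z_i$ show that $\ip{\phi(j)*y(t)}$ is singular for $(\Psi_X,P)$. By Proposition \ref{local}, there are at most $\delta L^m$ such $j$. Integrating over $t\in B$, we obtain
\[
\frac1{L^m}\sum_{j\in[L]^m}\vol\big(\mathcal S_i\cap(B+j)\big)\le\delta N^m+\vol(\mathcal Z\cap B)+\vol\mathcal Z_i.
\]
The left side is $\vol(\mathcal S_i\cap B)+O_\delta(N^{m-1})$. There are at most $r+1$ classes. Summing over them and letting $N\to\infty$, we find that the upper density in Theorem \ref{sieve} is at most
\[
(r+1)\delta+O_\delta(1/R).
\]
Now let $R\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Proofs of Theorems \ref{thm_zeta}, \ref{thm_poly} and \ref{thm_gp}}

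\begin{proof}[Proof of Theorem \ref{thm_gp}]
Suppose first that $k=1$, and let $R\ge2$. The set of $n$ for which $\gcd\bu(n)$ is coprime to $\Pi_R$ has density $\sum_{D\mid\Pi_R}\mu(D)\rho(D)$. This is nonincreasing in $R$, so it has a limit. It suffices to prove that $\udens\mathcal E_R\to0$, where
\[
\mathcal E_R=\{n\in\bN^m:\gcd\bu(n)\text{ is coprime to }\Pi_R\text{ and is not }1\}.
\]
Take $\phi,c,\mathcal F$ from Lemma \ref{rep}. For $\mathbf F\in\mathcal F$, let $\mathcal T_{\mathbf F,R}$ be the set of $t$ such that $t\in n+[0,1)^m$ and $c\,\bu(n)=\mathbf F(w(t))$ for some $n\in\mathcal E_R$. These finitely many sets cover $\mathcal E_R+[0,1)^m$, so it is enough to show that each has upper density tending to $0$.

Suppose that the components of $\mathbf F$ have no common nonconstant factor, and let $A_1$ be a nonzero component. For each nonconstant irreducible factor of $A_1$, the vectors $\lambda\in\bQ^s$ for which it divides $\lambda\cdot\mathbf F$ form a proper subspace. So some nonzero integer combination $A_2$ of the components has no nonconstant factor in common with $A_1$. If $n\in\mathcal E_R$, then some prime $p>R$ divides every $u_i(n)$. So for $t\in\mathcal T_{\mathbf F,R}$, some such prime divides $A_1(w(t))$ and $A_2(w(t))$. Theorem \ref{sieve} gives the required conclusion.

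Otherwise, a nonconstant irreducible $\Theta\in\bZ[x]$ divides every component of $\mathbf F$ in $\bZ[x]$. For $t\in\mathcal T_{\mathbf F,R}$, the integer $\Theta(w(t))$ divides every $c\,u_i(n)$. So it is not divisible by any $p\le R$ with $p\nmid c$. By Lemma \ref{zariski}(i) and the Chinese remainder theorem,
\[
\udens\mathcal T_{\mathbf F,R}\le\prod_{p\le R,\ p\nmid c}\left(1-\frac{\omega_\Theta(p)}{p^r}\right),
\]
where $\omega_\Theta(p)$ counts the zeros of $\Theta$ in $\bF_p^r$. Choose an absolutely irreducible factor of $\Theta$, defined over a number field. For all large $p$ which split completely in that field, it reduces to an absolutely irreducible polynomial over $\bF_p$. The Lang--Weil estimate \cite{LW} then gives $\omega_\Theta(p)\ge p^{r-1}/2$. The reciprocals of the completely split primes have divergent sum, so the product tends to $0$. This completes the case $k=1$.

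For general $k$, apply this case to the generalised polynomials
\[
u_i'=\floor{u_i/k}\prod_{l=1}^s\big(\floor{u_l/k}-\floor{(u_l-1)/k}\big).
\]
Their greatest common divisor is $k^{-1}\gcd\bu$ when $k\mid\gcd\bu$, and is $0$ otherwise. It is therefore coprime to $\Pi_R$ on a set of density $\sum_{D\mid\Pi_R}\mu(D)\rho(kD)$, and it equals $1$ exactly when $\gcd\bu=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_poly}]
Use the decomposition \eqref{splitting}. For $n=qk+a$ we have
\[
\floor{\mathbf f(n)}=\mathbf F_{a,\theta}(k,z),\qquad\text{where }z=\floor{\mathbf g(n)},\quad\theta=\mathbf g(n)-z.
\]
By Weyl's theorem, $\mathbf g(n)/D$ is equidistributed modulo $1$ along every arithmetic progression. So for fixed $a$ and $D$, the triple $(k\bmod D,\ z\bmod D,\ \theta)$ is equidistributed in $(\bZ/D\bZ)^{1+\ell}\times[0,1)^\ell$. As $\theta$ varies, only finitely many polynomials $\mathbf F_{a,\theta}$ occur, and each occurs on a convex set of $\theta$. By the Chinese remainder theorem, the set of $n$ for which the greatest common divisor is coprime to $\Pi_R$ has density
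\[
\frac1q\sum_{a=0}^{q-1}\int_{[0,1)^\ell}\prod_{p\le R}\left(1-\frac{\omega_{a,\theta}(p)}{p^{1+\ell}}\right)d\theta.
\]
Let $R\to\infty$ and apply Theorem \ref{thm_gp} with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_zeta}]
For the pair $\bu=(\floor{f_1},\floor{f_2})$, the hypothesis gives $\rho(D)=D^{-2}$. By Theorem \ref{thm_gp}, $\gcd\bu(n)=k$ on a set of density $k^{-2}/\zeta(2)$. These densities sum to $1$, so
\[
\dens\{n\in\bN:\gcd\bu(n)\notin[R]\}\ll1/R.
\]
Outside this set, no prime greater than $R$ divides all of $\floor{f_1(n)},\dots,\floor{f_s(n)}$. By hypothesis, the set of $n$ for which no prime $p\le R$ divides all of them has density $\prod_{p\le R}(1-p^{-s})$. Letting $R\to\infty$ gives \eqref{main_eq}.

Independent polynomials are totally-homogeneously equidistributed, so their integer parts are equidistributed in residue classes. This proves the last assertion.
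\end{proof}

\end{document}
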